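# A Short Correctness Proof for Linear-Time Verification of Data-Aware Processes Modulo Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

Gianola, Montali, and Winkler reduce LTL$_f$ verification of data-aware processes modulo theories (DMTs) to reachability in a product automaton whose states carry covers. Their main theorem states that this reduction is sound and complete. We give a short, self-contained proof for the same automata under the same assumptions. The proof has one lemma, obtained by evaluating automaton states one instant beyond the end of a run. Soundness then follows by walking backwards along an accepting path, and completeness by walking forwards along a witness. The transfer of witnesses to the model completion, an ingredient of the original proof, becomes a corollary.

## 1 Introduction

A data-aware process updates finitely many variables whose values come from a first-order structure, such as a read-only database. To verify it, one asks whether some finite run, in some model of a background theory $\mathcal T$, satisfies a temporal property.

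**Example 1.** A token $x$ starts at node $\mathsf a$ of an unknown graph and moves along its edges, by the transition $\mathsf R(x^r,x^w)$. The property $\mathsf{X\,G}\,\mathsf P(x)$ asks for at least one move, with every move ending in a $\mathsf P$-node. The task is to find a graph and a walk that satisfy it.

Gianola, Montali, and Winkler (2024), henceforth GMW, translate the property into a nondeterministic automaton (NFA) and form its product with the process. They prove that accepting paths of the product yield witnesses, and that such a path exists whenever a witness does.

Two features complicate the proof. The NFA is computed with markers for "last instant" and "not the last instant", which are then erased. Also, the formulas in the product are exact only in the model completion $\mathcal T^*$, whereas witnesses are sought in $\mathcal T$. GMW proceed through eight intermediate results. Five concern the NFA, including a lemma that repairs misplaced markers in accepted words. The other three connect runs, history constraints, product paths, and the two theories.

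This paper replaces that chain by two observations.

1. *The marker "not the last instant" never has to be checked.* If all properties are declared false one instant after the run ends, the obligation left by a next operator already enforces this marker. A single structural induction then describes the edges of the marker-free NFA (Lemma 6).
2. *A witness can be followed in its own model.* Each formula in the product is exact in models of $\mathcal T^*$ and an over-approximation in every model of $\mathcal T$. Soundness needs only the first fact and completeness only the second. Hence neither a transfer of witnesses nor history constraints are needed.

The theorem and the constructions are due to GMW; our contribution is the proof. Section 2 fixes the framework. Section 3 gives the constructions, the proof, and its algorithmic consequences. No result from the literature is used in the proof.

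**Related Work.** The only earlier proof of the theorem that we know is that of GMW, which adapts the arithmetic case of Felli, Montali, and Winkler (2022). The one-step lemma of the latter paper (Lem. A.3 of its extended version) is the closest ancestor of our Lemma 6. It respects both markers, so their removal needs a separate argument. The NFA construction goes back to De Giacomo and Vardi (2013) and De Giacomo, De Masellis, and Montali (2014).

Evaluating formulas on the empty suffix is a known device (De Giacomo et al. 2020; Huang and Cleaveland 2019), akin to nullability for derivatives (Brzozowski 1964). We use it to justify the erasure of markers in the given automaton. One-step unfolding also underlies progression (Bacchus and Kabanza 2000; Winkler et al. 2026) and symbolic derivatives modulo theories (Veanes et al. 2023). A recent monitoring technique for a related logic keeps the markers in its alphabet (Gianola, Montali, and Winkler 2026). Covers were brought to model checking by Gulwani and Musuvathi (2008). Their link to model completions, and the use of completions for safety verification, are due to Calvanese et al. (2020, 2021).

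## 2 Framework

We work in many-sorted first-order logic with equality over a signature $\Sigma$. A *constraint* is an existentially quantified conjunction of literals. A formula is *existential* if it is built from quantifier-free formulas by $\wedge$, $\vee$, and $\exists$. Every such formula is equivalent to a disjunction of constraints. We write $M\in\mathcal T$ if $M$ is a model of the theory $\mathcal T$, and $\equiv_{\mathcal T}$ for equivalence in all such models. A finite set of constraints, used as a formula, denotes its conjunction.

A *model completion* of a universal theory $\mathcal T$ is a $\Sigma$-theory $\mathcal T^*\supseteq\mathcal T$ with quantifier elimination (QE) such that every $\mathcal T$-satisfiable constraint is $\mathcal T^*$-satisfiable.

**Data-Aware Processes Modulo Theories.** Let $V$ be a finite nonempty set of variables, with read and write copies $V^r$ and $V^w$.

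**Definition 2.** A *DMT* $\mathcal B=\langle\Sigma,V,I,T\rangle$ has a map $I$ from $V$ to constants, and a set $T$ of constraints over $V^r\cup V^w$, called *transitions*.

Put $\varphi_I:=\bigwedge_{v\in V}v=I(v)$. For a transition $t$, let $\widehat t$ be the conjunction of $t$ with the equations $v^w=v^r$ for all $v$ such that $v^w$ does not occur in $t$.

A *state* in $M$ is an assignment $\alpha\colon V\to|M|$. We write $\alpha\xrightarrow{t}\alpha'$ if $\widehat t$ holds in $M$ with $V^r$ read from $\alpha$ and $V^w$ from $\alpha'$. A *$\mathcal T$-run* $(M,\rho)$ consists of a model $M\in\mathcal T$ and a sequence
$$\rho\colon\ \alpha_0\xrightarrow{t_1}\alpha_1\xrightarrow{t_2}\cdots\xrightarrow{t_n}\alpha_n$$
with $n\ge0$, all $t_i\in T$, and $\alpha_0\models_M\varphi_I$.

**Verification language.** The set $\mathcal L$ of *properties* is generated from constraints $c$ over $V$ by
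$$\chi::=c\mid\chi\wedge\chi\mid\chi\vee\chi\mid\mathsf X\chi\mid\mathsf G\chi\mid\chi\,\mathsf U\,\chi .$$
At an instant $i\le n$ of a run, $\wedge$ and $\vee$ have their usual meaning, and:

- $c$ holds iff $\alpha_i\models_M c$;
- $\mathsf X\chi$ holds iff $i<n$ and $\chi$ holds at $i+1$;
- $\mathsf G\chi$ holds iff $\chi$ holds, and $\mathsf{XG}\chi$ holds or $i=n$;
- $\chi_1\mathsf U\chi_2$ holds iff $\chi_2$ holds, or both $\chi_1$ and $\mathsf X(\chi_1\mathsf U\chi_2)$ hold.

The constants $\top$ and $\bot$ used below are not members of $\mathcal L$. In particular, $\top$ is distinct from the valid constraint $v=v$.

**Definition 3.** A *$\mathcal T$-witness* for $\psi\in\mathcal L$ is a $\mathcal T$-run in which $\psi$ holds at instant $0$. The *verification task* asks whether $\mathcal B$ has one.

## 3 Model Checking

Fix $\mathcal B$, $\psi$, and a theory $\mathcal T$ subject to the hypotheses of GMW.

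**Assumptions (⋆).** (a) Quantifier-free $\mathcal T$-satisfiability is decidable. (b) Either $\mathcal T$ is universal and has a model completion $\mathcal T^*$, or $\mathcal T$ has QE, in which case $\mathcal T^*:=\mathcal T$.

Since existential formulas are disjunctions of constraints, (b) gives:
$$\text{an existential formula is $\mathcal T$-satisfiable iff it is $\mathcal T^*$-satisfiable.}\tag{1}$$

### Automata construction

Let $C$ be the set of constraints in $\psi$, and let $\lambda$ be a marker for the last instant. A *label* is a subset of $C\cup\{\lambda,\neg\lambda\}$. It is *satisfiable* if its constraints are jointly $\mathcal T$-satisfiable and it does not contain both markers.

Consider sets of pairs $(q,\ell)$, where $q\in\mathcal L\cup\{\top,\bot\}$ and $\ell$ is a label. For $\circ\in\{\wedge,\vee\}$ and two such sets, define
$$D_1\circ D_2:=\{(q_1\circ q_2,\ \ell_1\cup\ell_2)\mid (q_1,\ell_1)\in D_1,\ (q_2,\ell_2)\in D_2,\ \ell_1\cup\ell_2\text{ satisfiable}\}.$$
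Here $q_1\circ q_2$ is simplified. Constants are absorbed ($\top\wedge q=q$, $\top\vee q=\top$, and dually). A resulting property may be rewritten to an equivalent property over $C$, or to $\bot$ if it is unsatisfiable, but never to $\top$.

With $\delta_\lambda:=\{(\top,\{\lambda\}),(\bot,\{\neg\lambda\})\}$, set
$$\begin{aligned}
\delta(\top)&=\{(\top,\emptyset)\},\qquad \delta(\bot)=\{(\bot,\emptyset)\},\\
\delta(c)&=\{(\top,\{c\}),(\bot,\emptyset)\},\\
\delta(\mathsf X\chi)&=\{(\chi,\{\neg\lambda\}),(\bot,\{\lambda\})\},\\
\delta(\chi_1\circ\chi_2)&=\delta(\chi_1)\circ\delta(\chi_2),\\
\delta(\mathsf G\chi)&=\delta(\chi)\wedge(\delta(\mathsf{XG}\chi)\vee\delta_\lambda),\\
\delta(\chi_1\mathsf U\chi_2)&=\delta(\chi_2)\vee(\delta(\chi_1)\wedge\delta(\mathsf X(\chi_1\mathsf U\chi_2))).
\end{aligned}$$
The recursion is well founded because $\mathsf X$-formulas are base cases.

**Definition 4.** The NFA $\mathcal N_\psi$ has alphabet $2^C$, initial state $\psi$, and final states $\top$ and $q_e$, where $q_e$ is a new symbol. For each state $q\ne q_e$ and each $(q',\ell)\in\delta(q)$, it has the state $q'$ and, with $\varsigma:=\ell\cap C$,

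- (i) the edge $q\xrightarrow{\varsigma}q'$ if $\lambda\notin\ell$;
- (ii) the edge $q\xrightarrow{\varsigma}q_e$ if $\lambda\in\ell$ and $q'=\top$.

**Example 5.** Let $c=\mathsf P(x)$ and $\psi=\mathsf{XG}c$, as in Example 1. Apart from edges into $\bot$, the reachable edges are
$$\psi\xrightarrow{\emptyset}\mathsf Gc,\qquad \mathsf Gc\xrightarrow{\{c\}}\mathsf Gc,\qquad \mathsf Gc\xrightarrow{\{c\}}q_e.$$
For the property $c\vee\mathsf Xc$, the pair $(\top,\{c,\neg\lambda\})$ yields an edge to $\top$. The NFA may take this edge at the last instant, where the erased marker $\neg\lambda$ is false. A correctness proof must account for such edges.

Given a $\mathcal T$-run with states $\alpha_0,\dots,\alpha_n$, let $[q]_i\in\{0,1\}$ be the truth value of $q\in\mathcal L$ at instant $i\le n$. We add an instant $n+1$ and put
$$[q]_{n+1}:=0\quad\text{for all }q\in\mathcal L.$$
At all instants, $\top$ has value $1$ and $\bot$ has value $0$. The state $q_e$ has value $1$ at $n+1$ and $0$ before. Thus a state has value $1$ at $n+1$ exactly if it is final. Moreover, for $q_1,q_2\in\mathcal L\cup\{\top,\bot\}$, $\chi\in\mathcal L$, and all $i\le n$,
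$$[q_1\circ q_2]_{i+1}=[q_1]_{i+1}\circ[q_2]_{i+1}\qquad\text{and}\qquad[\mathsf X\chi]_i=[\chi]_{i+1}.\tag{2}$$
For $i=n$, the first equation holds because $0\circ0=0$ and no property is simplified to $\top$. Both sides of the second are then $0$.

**Lemma 6.** For every $\mathcal T$-run $(M,\rho)$, state $q$ of $\mathcal N_\psi$, and $0\le i\le n$:
$$[q]_i=1\iff\text{some edge }q\xrightarrow{\varsigma}q'\text{ has }\alpha_i\models_M\varsigma\text{ and }[q']_{i+1}=1.$$

*Proof.* For $q=q_e$ both sides are false, so let $q\neq q_e$. Call a label $\ell$ *admissible* if $\alpha_i\models_M\ell\cap C$, and $\lambda\in\ell$ implies $i=n$. Call it *exact* if, in addition, $\neg\lambda\in\ell$ implies $i<n$. Exact labels are satisfiable. Say that a set $D$ of pairs *computes* $b\in\{0,1\}$ if

- (A) $[q']_{i+1}\le b$ for every $(q',\ell)\in D$ with $\ell$ admissible, and
- (B) $[q']_{i+1}=b$ for some $(q',\ell)\in D$ with $\ell$ exact.

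We claim that $\delta(q)$ computes $[q]_i$. The base cases are as follows.

- $\delta(\top)$ and $\delta(\bot)$ compute $1$ and $0$.
- $\delta(c)$ computes $[c]_i$, and $\delta_\lambda$ computes the truth value of "$i=n$". In both cases, if the value is $1$, the label paired with $\top$ is exact. If it is $0$, that label is inadmissible and the one paired with $\bot$ is exact.
- $\delta(\mathsf X\chi)$ computes $[\mathsf X\chi]_i$, which equals $[\chi]_{i+1}$ by (2). Both pairs satisfy (A). For (B), take $(\chi,\{\neg\lambda\})$ if $i<n$ and $(\bot,\{\lambda\})$ if $i=n$.

Next, if $D_1$ and $D_2$ compute $b_1$ and $b_2$, then $D_1\circ D_2$ computes $b_1\circ b_2$. Indeed, if $\ell_1\cup\ell_2$ is admissible then so are $\ell_1$ and $\ell_2$, and (A) follows from (2) and the monotonicity of $\circ$. For (B), combine the two pairs supplied by (B): the union of their labels is exact, hence satisfiable, and (2) gives the value. The remaining clauses of $\delta$ have the same shape as the semantic clauses for $\wedge$, $\vee$, $\mathsf G$, and $\mathsf U$, so the claim follows by induction.

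($\Leftarrow$) The edge comes from a pair in $\delta(q)$ whose formula has value $1$ at $i+1$. Its label is admissible: in case (i) it lacks $\lambda$, and in case (ii) $[q_e]_{i+1}=1$ forces $i=n$. By (A), $[q]_i=1$.

($\Rightarrow$) By (B), some $(q',\ell)\in\delta(q)$ has $\ell$ exact and $[q']_{i+1}=1$. If $\lambda\notin\ell$, take edge (i). Otherwise $i=n$, so $q'=\top$, and we take edge (ii). ∎

### Verification procedure

For a formula $\varphi$ over $V$ and a fresh copy $Y$ of $V$, let $\mathit{update}(\varphi,t):=\exists Y.\ \varphi(Y)\wedge\widehat t(Y,V)$. In any structure $M$, this means
$$\alpha'\models_M\mathit{update}(\varphi,t)\iff\alpha\xrightarrow{t}\alpha'\text{ for some }\alpha\models_M\varphi.\tag{3}$$
Let $\tau$ be a dummy transition with a true guard. It writes nothing, so $\alpha\xrightarrow{\tau}\alpha'$ iff $\alpha=\alpha'$.

**Definition 7.** The *product* $\mathcal N^\psi_{\mathcal B}$ is generated from a separate initial node $p_0=(\psi,\varphi_I)$, which has no incoming edges, by the following rule. Take a node $p=(q,\varphi)$ and an edge $q\xrightarrow{\varsigma}q'$ of $\mathcal N_\psi$. Take $t=\tau$ if $p=p_0$, and any $t\in T$ otherwise. If
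$$\xi:=\mathit{update}(\varphi,t)\wedge\varsigma$$
is $\mathcal T$-satisfiable, there is an edge $p\xrightarrow{t,\varsigma}(q',\varphi')$ for some quantifier-free $\varphi'\equiv_{\mathcal T^*}\xi$. A node is *final* if its first component is final.

The formula $\varphi'$, a *cover* of $\xi$, exists by QE in $\mathcal T^*$. Since $\psi$ is not final, a path from $p_0$ to a final node has the form
$$\pi\colon\ (q_0,\varphi_0)\xrightarrow{t_0,\varsigma_0}(q_1,\varphi_1)\xrightarrow{t_1,\varsigma_1}\cdots\xrightarrow{t_n,\varsigma_n}(q_{n+1},\varphi_{n+1}),$$
where $n\geq 0$, $(q_0,\varphi_0)=p_0$, and $t_0=\tau$. Put $\sigma_\pi:=\langle t_1,\dots,t_n\rangle$ and $w_\pi:=\langle\varsigma_0,\dots,\varsigma_n\rangle$. For any such sequences $\sigma$ and $w$, and copies $V_0,\dots,V_n$ of $V$, define
$$H(\sigma,w):=\varphi_I(V_0)\wedge\bigwedge_{i=1}^n\widehat{t_i}(V_{i-1},V_i)\wedge\bigwedge_{i=0}^n\varsigma_i(V_i).$$
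An assignment $\nu$ in $M$ *decodes* to the sequence $\rho(M,\nu,\sigma)$ with transitions $\sigma$ and states $\alpha_i(v):=\nu(v_i)$. Read conjunct by conjunct, $\nu\models_M H(\sigma,w)$ says exactly that this sequence is a run and that $\alpha_i\models_M\varsigma_i$ for all $i$.

**Theorem 8** (GMW).

1. For every path $\pi$ to a final node of $\mathcal N^\psi_{\mathcal B}$, the formula $H(\sigma_\pi,w_\pi)$ is satisfied by some $(M,\nu)$ with $M\in\mathcal T$. For every such pair, $\rho(M,\nu,\sigma_\pi)$ is a $\mathcal T$-witness for $\psi$.
2. If $\mathcal B$ has a $\mathcal T$-witness for $\psi$, then $\mathcal N^\psi_{\mathcal B}$ has a path to a final node.

**Example 9.** Continue Example 5 with the empty theory and $t=\mathsf R(x^r,x^w)$. One accepting path is
$$(\psi,x{=}\mathsf a)\xrightarrow{\tau,\emptyset}(\mathsf Gc,x{=}\mathsf a)\xrightarrow{t,\{c\}}(\mathsf Gc,\mathsf R(\mathsf a,x)\wedge\mathsf P(x))\xrightarrow{t,\{c\}}(q_e,\mathsf P(x)).$$
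The last formula forgets that $x$ is reached from $\mathsf a$ through an intermediate $\mathsf P$-node. In an arbitrary graph this is an over-approximation. In a model of $\mathcal T^*$, such an intermediate node always exists.

### Correctness and termination

*Proof (of Theorem 8).* Write $\xi_i:=\mathit{update}(\varphi_i,t_i)\wedge\varsigma_i$. This formula is existential, because $\varphi_i$ is quantifier-free.

*Part 1.* The formula $\xi_n$ is $\mathcal T$-satisfiable, so by (1) there are $M\in\mathcal T^*$ and $\alpha_n\models_M\varphi_{n+1}$. We walk backwards in $M$, for $i=n,\dots,0$. From $\alpha_i\models_M\varphi_{i+1}$ and $\varphi_{i+1}\equiv_{\mathcal T^*}\xi_i$ we get $\alpha_i\models_M\varsigma_i$ and, by (3), a state $\alpha_{i-1}\models_M\varphi_i$ with $\alpha_{i-1}\xrightarrow{t_i}\alpha_i$. As $t_0=\tau$, we end with $\alpha_0=\alpha_{-1}\models_M\varphi_I$. Hence $\alpha_0,\dots,\alpha_n$ solve $H(\sigma_\pi,w_\pi)$ in $M$, which is a model of $\mathcal T$.

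Now take any solution in any model of $\mathcal T$, and consider its decoded run. We have $[q_{n+1}]_{n+1}=1$ because $q_{n+1}$ is final. Lemma 6, applied to the edges $q_i\xrightarrow{\varsigma_i}q_{i+1}$ for $i=n,\dots,0$, gives $[\psi]_0=1$.

*Part 2.* Let $\alpha_0\xrightarrow{t_1}\cdots\xrightarrow{t_n}\alpha_n$ be a witness in $M\in\mathcal T$. Put $\alpha_{-1}:=\alpha_0$ and $t_0:=\tau$. We walk forwards through nodes $(q_i,\varphi_i)$ such that
$$[q_i]_i=1\quad\text{and}\quad\alpha_{i-1}\models_M\varphi_i.$$
The node $p_0$ satisfies this for $i=0$. Given such a node with $i\le n$, Lemma 6 supplies an edge $q_i\xrightarrow{\varsigma_i}q_{i+1}$ with $\alpha_i\models_M\varsigma_i$ and $[q_{i+1}]_{i+1}=1$. By (3), $\alpha_i\models_M\xi_i$. So the product has an edge labelled $t_i,\varsigma_i$ to a node $(q_{i+1},\varphi_{i+1})$ with $\varphi_{i+1}\equiv_{\mathcal T^*}\xi_i$. The existential formula $\xi_i\wedge\neg\varphi_{i+1}$ is $\mathcal T^*$-unsatisfiable, hence $\mathcal T$-unsatisfiable by (1). Therefore $\alpha_i\models_M\varphi_{i+1}$, and the invariant is kept. At the end $[q_{n+1}]_{n+1}=1$, so the last node is final. ∎

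The given witness solves $H(\sigma_\pi,w_\pi)$ for the path built in Part 2. Thus the witnesses are precisely the decoded solutions of accepting paths. Also, Part 1 finds its solution in a model of $\mathcal T^*$, so combining the two parts gives the following.

**Corollary 10.** $\mathcal B$ has a $\mathcal T$-witness for $\psi$ iff it has a $\mathcal T^*$-witness.

**Remark 11.** We have made three conventions of GMW explicit. Steps preserve unwritten variables, as in their prose and proofs. The node $p_0$ is not merged with later nodes, as in their worked example. Finally, simplification does not turn a property into $\top$. Without this last convention the theorem fails: for $\mathsf X(x>0)\vee\mathsf X(x\le0)$, rewriting $x>0\vee x\le0$ to $\top$ would make the NFA accept the run with no steps.

For the algorithmic consequences we assume, with GMW, that $T$ is finite and covers are computable. We also keep NFA states in a normal form for positive Boolean combinations of subformulas of $\psi$, so that there are finitely many.

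The *history constraint* $H_\exists(\sigma,w)$ arises from $H(\sigma,w)$ by existentially quantifying $V_0,\dots,V_{n-1}$ and renaming $V_n$ to $V$. The pair $(\mathcal B,\psi)$ has *finite data history* if its history constraints fall into finitely many $\equiv_{\mathcal T^*}$-classes.

**Corollary 12** (GMW). The verification task is semi-decidable. It is decidable for pairs $(\mathcal B,\psi)$ with finite data history.

*Proof.* Expand the product breadth-first. Reuse a node other than $p_0$ whenever it has the same NFA state and a $\mathcal T^*$-equivalent formula. By (1) and Assumption (a), all satisfiability and equivalence tests are decidable. By Theorem 8, a final node appears iff a witness exists.

Unfolding the definitions gives
$$H_\exists(\langle\rangle,\langle\varsigma\rangle)=\varphi_I\wedge\varsigma,\qquad H_\exists(\sigma t,w\varsigma)\equiv\mathit{update}(H_\exists(\sigma,w),t)\wedge\varsigma .$$
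This is the recursion of Definition 7, so every node other than $p_0$ carries a formula $\mathcal T^*$-equivalent to a history constraint. With finite data history there are thus finitely many nodes, and the expansion stops. ∎

## 4 Conclusion

The correctness of the cover-based product rests on two local facts: Lemma 6 for the temporal part, and the agreement of $\mathcal T$ and $\mathcal T^*$ on existential satisfiability for the data part. Assumption (a) and history constraints are needed only for effectiveness and termination. The concrete decidable classes of GMW are applications of Corollary 12, and we have not revisited them.
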